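\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Greedy Adversary for Parallel Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nisan proved that a deterministic algorithm with $r$ rounds of $q$ OR queries each cannot tell a bipartite graph
that has a perfect matching from one whose matchings have size at most $r\sqrt{qr\log n}$. We give a half-page proof
of this theorem, with the better bound $r\sqrt{2q}$. The adversary follows one greedy rule. Its analysis needs no
probability, no parameter to optimize and no appeal to Hall's theorem.

For $r\ge \log n$ the new bound is optimal up to a factor of $O(\log n)$. A second short argument gives the bound
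$O(r\sqrt q)$ directly for demand queries, even if they may be asked on both sides of the graph.
\end{abstract}

\section{Introduction}

The input to the bipartite matching problem is a graph with $n$ vertices on the left and $n$ on the right, and the
goal is to find as many pairwise disjoint edges as possible. We write $\nu(G)$ for the largest number of such edges
in $G$, so $G$ has a perfect matching when $\nu(G)=n$.

Nisan \cite{N21} proposed a query model that captures many algorithms for this problem, and showed that parallel
algorithms in this model need randomization. With it, $O(\log n)$ rounds of $n$ queries find a nearly maximum matching
\cite{DNO14}. Without it, even a very rough approximation is out of reach. The purpose of this note is to give a
simpler proof of that lower bound.

\subsection{The Query Model}

\begin{definition}
A {\em demand query} names a left vertex $v$ and ranks the right vertices. Its answer is the first neighbor of $v$
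in the ranking, or ``none''. An {\em OR query} is a pair $(v,S)$, where $v$ is a left vertex and $S$ is a set of right
vertices. Its answer is YES if $v$ has a neighbor in $S$, and NO otherwise.
\end{definition}

An {\em $r$-round $q$-query algorithm}, for $r,q\ge1$, asks at most $r$ batches of at most $q$ queries, and chooses
each batch knowing only the answers to the earlier ones. A deterministic algorithm {\em cannot distinguish} two graphs
if it receives the same answers on both. Its output on them is then the same, so such a pair is an obstacle both to
estimating $\nu$ and to finding a large matching. Logarithms are in base 2.

\subsection{Earlier Proofs}

The main theorem of \cite{N21} (Theorem 5 in the arXiv version) says that a deterministic $r$-round $q$-query
algorithm with OR queries cannot distinguish $\nu=n$ from $\nu\le r\sqrt{qr\log n}$. Its proof is by an adversary who
keeps two graphs consistent with all answers: a dense one, and one whose edges are covered by few vertices.
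We take this framework from there.

Nisan's adversary divides the queries into big and small ones. It covers the big ones by a hitting set, obtained
from random sampling and a union bound. It then adds to the cover the ``heavy'' vertices, on both sides, that the small
queries touch too often. The size threshold is chosen to balance these two costs. All degrees in the dense graph stay
above $n/2$, which yields a perfect matching by Hall's theorem. Assadi, Chakrabarty and Khanna \cite{ACK21} use an
adversary of a similar style for connectivity.

The closest later work is by Mehra, Mukhopadhyay and Shah \cite{MMS26}. They refine Nisan's adversary, still with a
threshold and a rule for retiring vertices, by counting the absent edges in total and by handling demand queries
directly. For $rq\ge n$ they show that the best deterministic approximation factor lies between
$\Omega\big(n^2/(r^2q\log(2+rq/n))\big)$ and $O\big(n^2\log^2 n/(r^2q)\big)$. Thus the improvement from $r^3$ to
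$r^2$ in the query bound for a constant approximation is due to them. Their theorem is stated for approximation on
arbitrary graphs, whereas Nisan's requires one of the two graphs to have a perfect matching.

\subsection{Main Result: A Simpler Proof of a Stronger Bound}

\noindent
{\bf Main theorem:}
A deterministic $r$-round $q$-query algorithm with OR queries cannot distinguish $\nu=n$ from $\nu<r\sqrt{2q}$.
\vspace{0.1in}

This contains Nisan's theorem for all $r$, $q$ and $n\ge4$, since then $2\le r\log n$.

The idea is to treat the right vertices unequally. Number them $1,\dots,n$. If vertex $j$ misses fewer than $j$ of
its edges, for every $j$, then a perfect matching can be built greedily, with no condition on the left degrees.
So vertex $j$ can afford to turn down fewer than $j/r$ queries in each round. If more queries than that ask about it,
we put it in the cover, which disposes of all of them. A cover of $m$ vertices therefore costs the algorithm at least
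$(1+2+\dots+m)/r$ queries. Charging a chosen vertex to the queries it newly covers is the familiar accounting of greedy
covering \cite{J74,L75}. Here it replaces the division into big and small queries, the random hitting set and the
heavy vertices.

The proof is in Section~\ref{sec:lower} and uses nothing from the other sections. Section~\ref{sec:alg} shows that the
bound is nearly optimal. Section~\ref{sec:both} treats a variant, mentioned in a footnote of \cite{N21}, in which right
vertices may be queried too. It also removes the logarithm from the lower bound of \cite{MMS26}.

\vspace{0.1in}
\noindent
{\bf Open Problem:}
Close the gap of $O(\log n)$ between Proposition~\ref{prop:alg} and Theorem~\ref{thm:main}.

\section{An algorithm}\label{sec:alg}

We first record what a deterministic algorithm can achieve. The method, greedy matching combined with parallel binary
search, is standard and we claim no novelty for it. See \cite{ACK21} for recovering several neighbors at once, and
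\cite{MMS26} for maximal matching in a comparable number of rounds.

\begin{proposition}\label{prop:alg}
Let $n,q\ge2$ and $r\ge\log n$. Some deterministic $r$-round $q$-query algorithm with OR queries finds a matching of size
$\Omega(\min\{n,\ r\sqrt q/\log n\})$ in every graph with a perfect matching.
\end{proposition}

\begin{proof}
Let $t=\lfloor\sqrt{q/2}\rfloor$ and $h=\lceil\log n\rceil$. Start with the empty matching and repeat the following
$\lfloor r/h\rfloor$ times.
\begin{enumerate}
\item Take $t$ new left vertices, or all that remain if there are fewer. Each of them starts out holding one set:
the set of unmatched right vertices.
\item For $h$ rounds, each of these vertices halves all the sets it holds, queries the halves, and keeps those answered
YES. If there are more than $t$ of these, it keeps only $t$.
\item The sets held are now single neighbors. Match the vertices in turn, each to a neighbor it holds that is still
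unmatched, if there is one.
\end{enumerate}
A round has at most $2t^2\le q$ queries. A set answered YES has a half answered YES, so each vertex ends step 2 with
either $t$ of its unmatched neighbors or all of them. In the first case it gets matched. Hence the matching is maximal
among the edges at the left vertices taken so far. A perfect matching covers all $\min\{n,t\lfloor r/h\rfloor\}$ of these
vertices, and a maximal matching is at least half as large as any other.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

As in \cite{N21}, the theorem is about OR queries, and its consequences for demand queries come from the following
observation made there.

\begin{lemma}\label{lem:sim}
One round of $q$ demand queries can be replaced by $\lceil\log(n+1)\rceil$ rounds of $q$ OR queries.
\end{lemma}

\begin{proof}
An OR query on a prefix of the ranking tells whether the first neighbor lies in that prefix. Run a binary search over the
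$n+1$ possible answers, for all $q$ queries in parallel.
\end{proof}

\begin{theorem}\label{thm:main}
For every deterministic $r$-round $q$-query algorithm with OR queries, there are graphs $G$ and $H$ that it cannot
distinguish, with $\nu(G)=n$ and $\nu(H)<r\sqrt{2q}$.
\end{theorem}

By Lemma~\ref{lem:sim} the same holds for demand queries with $\nu(H)=O(r\sqrt q\log n)$. Substituting parameters gives
the three corollaries of \cite{N21}, the last two in a stronger form.

\begin{corollary}
For deterministic algorithms with demand queries:
\begin{enumerate}
\item Polylogarithmically many rounds of $\tilde O(n)$ queries cannot guarantee a matching larger than
$\tilde O(\sqrt n)$ in graphs with a perfect matching.
\item A constant-factor approximation in $r$ rounds needs $\Omega(n^2/(r^2\log^2n))$ queries per round.
\item With $n^{1/7}$ rounds of $n^{8/7}$ queries, the approximation factor is $\Omega(n^{2/7}/\log n)$.
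\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Number the right vertices $1,\dots,n$. The adversary starts with the complete bipartite graph $G$ and with no vertex
marked. Marks are permanent. It answers the queries of each round as follows.
\begin{enumerate}
\item For $j=1,\dots,n$:
  \begin{enumerate}
  \item Let $Q_j$ consist of the still unanswered queries $(v,S)$ with $j\in S$ and $(v,j)\in G$.
  \item If $|Q_j|\ge j/r$, mark $j$.
  \item If $j$ is marked (now or from an earlier round), answer YES to all queries in $Q_j$.
  Otherwise, delete $(v,j)$ from $G$ for every $(v,S)\in Q_j$.
  \end{enumerate}
\item Answer NO to the remaining queries.
\end{enumerate}
Let $G$ be the graph left after the last round, and let $H$ consist of its edges at marked vertices.

\medskip\noindent
{\bf Both graphs agree with all answers.}
A query answered YES asks about an edge at a marked vertex. Such an edge is never deleted, so it lies in $H\subseteq G$.
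A query answered NO stayed unanswered throughout step 1, so every remaining edge that it asks about was deleted, and lies
in neither graph. The algorithm, being deterministic, therefore has this same run on $G$ and on $H$.

\medskip\noindent
{\bf $G$ has a perfect matching.}
Vertex $j$ loses fewer than $j/r$ edges in each round, so it keeps more than $n-j$ neighbors. Match the right vertices
in the order $n,n-1,\dots,1$. When we reach $j$ only $n-j$ left vertices are taken, so one of its neighbors is free.

\medskip\noindent
{\bf $H$ has no large matching.}
Suppose that $m$ vertices are marked, so $\nu(H)\le m$. When $j$ is first marked, at least $j/r$ queries are answered.
Each of the at most $rq$ queries is answered only once, so
\[
rq\ \ge \sum_{j\text{ marked}}\frac jr\ \ge\ \frac{1+2+\dots+m}{r}\ =\ \frac{m(m+1)}{2r}.
\]
Hence $m<r\sqrt{2q}$.
\end{proof}

Note: The adversary does not need to know $q$, and only the total number $T$ of queries enters the count.
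So $\nu(H)\le\sqrt{2rT}$, however the queries are divided among the rounds.

\section{Demand Queries on Both Sides}\label{sec:both}

We now let a demand query name a vertex on either side and rank the opposite side. This includes OR queries on either
side, by ranking $S$ first. The argument uses random marking, as in \cite{N21}. Like \cite{MMS26}, it works directly with
prefixes of the rankings and counts deleted edges in total. It needs no size threshold and no heavy vertices.

\begin{theorem}\label{thm:both}
Let $k\ge1$ and $b\ge0$ be integers with $k+b\le n$. For every deterministic $r$-round $q$-query algorithm with demand
queries on both sides, there are graphs $G$ and $H$ that it cannot distinguish, with
$\nu(G)\ge\min\{n,\ n+b-rq/k\}$ and $\nu(H)\le2(b+rk)$.
\end{theorem}

\begin{corollary}
Such an algorithm cannot distinguish $\nu=n$ from $\nu\le4r\lceil\sqrt q\,\rceil$. If $rq\ge n$, its approximation
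factor is at least $n^2/(12r^2q)$.
\end{corollary}

For the first statement take $k=\lceil\sqrt q\,\rceil$ and $b=rk$. For the second take $b=0$ and
$k=\lceil2rq/n\rceil\le3rq/n$, which gives $\nu(G)\ge n/2$ and $\nu(H)\le6r^2q/n$. In either case the statement is
trivial if $k+b>n$.

\begin{proof}[Proof of Theorem~\ref{thm:both}]
Start with the complete bipartite graph $G$ and mark $b$ {\em spare} vertices on each side. Call the other $s=n-b$
vertices of each side {\em ordinary}, and number them by $\mathbb Z_s$. In each round the adversary does the following.
\begin{enumerate}
\item Choose a $k$-element set $K\subseteq\mathbb Z_s$, as explained below, and permanently mark the vertices with
these numbers on both sides.
\item For each query at an unmarked vertex $v$, delete the edges from $v$ to all neighbors ranked before its first
marked neighbor (all its edges, if it has no marked neighbor).
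\item Answer all queries according to $G$.
\end{enumerate}
Let $H$ consist of the edges of the final $G$ that touch a marked vertex, so $\nu(H)\le2(b+rk)$. Every edge given as
an answer touches a marked vertex, and such edges are never deleted. So it lies in $H\subseteq G$, while the pairs that
the answer shows to be absent lie in neither graph. Thus both graphs agree with all answers.

\medskip\noindent
{\bf Choosing $K$.}
Fix a query at $v$. List $\mathbb Z_s$ with the numbers of the current ordinary neighbors of $v$ first, in the order of
the ranking, followed by the rest. Each edge deleted for this query corresponds to an entry that precedes all of $K$.
A uniformly random $K$ cuts the other $s-k$ entries into $k+1$ gaps of identically distributed lengths, so the expected
number of such entries is $(s-k)/(k+1)\le s/k$. Hence some $K$ causes at most $qs/k$ deletions in the round, and the
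adversary chooses it.

\medskip\noindent
{\bf A large matching in $G$.}
At most $rqs/k$ edges are deleted, all between ordinary vertices. The $s$ matchings
$\{(i,i+c):i\in\mathbb Z_s\}$, for $c\in\mathbb Z_s$, are edge-disjoint, so one of them loses $\ell\le rq/k$ edges.
Its surviving edges, together with a pairing of the spare vertices, form a matching of size $n-\ell$. Given a lost edge
$(v,u)$ and a spare pair $(v',u')$, we gain an edge by replacing $(v',u')$ with $(v,u')$ and $(v',u)$. Doing this
$\min\{b,\ell\}$ times gives a matching of size $\min\{n,\ n+b-\ell\}$.
\end{proof}

\end{document}
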